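\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\wt}{\widetilde}
\newcommand{\Id}{\mathrm{Id}}

\keywords{fixed point, affine Lipschitzian mappings, Banach function spaces, u-summands, left reversible semigroups}

\begin{document}

\title[Fixed points for affine mappings and semigroups]{Unconditional projections and the Fixed Point Property for affine mappings and semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a Banach function space with the Koml\'os and non-strict Opial conditions. Dom\'{\i}nguez Benavides and Jap\'on proved that an affine Lipschitzian self-mapping $T$ of a closed convex bounded set $C\subset X$ has a fixed point if $S(T)\,t(C)<1+r_X(1)$. Here $S(T)$ is an average of the Lipschitz constants of the iterates, $t(C)$ measures how far $C$ is from being closed in measure and $r_X$ is the Opial modulus. We show that $1+r_X(1)$ can always be replaced by $2$. With a bidual version of $t(C)$, the result holds in every Banach space which is an unconditional summand in its bidual, and so in all L-embedded spaces and all Banach lattices not containing $c_0$. The constant $2$ is optimal in each nonreflexive space of this class. The same constant gives common fixed points for all left reversible semigroups of uniformly Lipschitzian affine mappings. In particular, a group of affine mappings of such a space has a fixed point if it has a bounded orbit and a common Lipschitz constant $L<2$. This extends the existence part of the Bader--Gelander--Monod theorem.
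\end{abstract}

\maketitle

\section{Introduction}

A continuous affine self-mapping of a weakly compact convex set always has a fixed point. Without weak compactness even affine isometries may have none, as the shift on the probability vectors of $\ell_1$ shows (see \cite{DJP} for the general phenomenon). Dom\'{\i}nguez Benavides and Jap\'on \cite{DJ} found a quantitative result between these two situations. Let $X$ be a Banach function space with the Koml\'os and non-strict Opial conditions. They attach a coefficient $t(C)\le 2$ to each closed convex bounded set $C\subset X$, and prove that an affine Lipschitzian mapping $T:C\to C$ has a fixed point if
\begin{equation}\label{old}
S(T):=\liminf_n\frac{|T|+\cdots+|T^n|}{n}<\frac{1+r_X(1)}{t(C)},
\end{equation}
where $|\cdot|$ is the Lipschitz constant and $r_X$ is the Opial modulus. In $L_1(\mu)$ the numerator is $2$, and they show that this is sharp in $L_1([0,1])$. In other infinite-dimensional spaces the numerator can be smaller. It may equal $1$, and then \eqref{old} does not reach the nonexpansive mappings.

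We prove that the numerator can be taken to be $2$ in all these spaces. The relevant property of $X$ is a symmetry of the norm of $X^{**}$, namely that $X$ is a u-summand in the sense of Godefroy, Kalton and Saphar \cite{GKS}. Section 2 recalls this notion and checks it for the spaces of \cite{DJ}. Section 3 contains the theorem for a single mapping, in which $S(T)$ is also lowered to the lower limit of the Lipschitz constants of the Ces\`aro means.

In Section 4 we obtain the same constant for left reversible semigroups, a class which contains all groups and all left amenable semigroups. The closest earlier result is the theorem of Bader, Gelander and Monod \cite{BGM}: a group of isometries of an L-embedded space has a fixed point if it has a bounded orbit. Lau and Zhang \cite[Theorem 3.10]{LZ} and Wi\'snicki \cite{Wi} extended it to left reversible and to distal semigroups of nonexpansive mappings which act on an L-embedded set and map some bounded set onto itself. These results rely on a weakly compact invariant Chebyshev center. They locate the fixed point in that center, and those of \cite{LZ,Wi} allow weakly continuous nonaffine mappings; we do neither. On the other hand, we allow Lipschitz constants greater than $1$, sets which are not L-embedded, and spaces such as $\ell_1\oplus_\infty\ell_1$, where Chebyshev centers need not be weakly compact.

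Section 5 shows that the constant $2$ cannot be increased in any nonreflexive u-summand, over the whole range of the coefficient. It also shows that the Opial condition cannot be deleted from the function space statement, and that $S(T)$ cannot be replaced by $\liminf_n|T^n|$.

\section{Preliminaries}

Banach spaces are real, and $C$ is always a nonempty closed convex subset of a Banach space $X\subset X^{**}$. We write $\wt A$ for the weak$^*$ closure in $X^{**}$ of $A\subset X$. Thus $\wt C\cap X=C$, and $\wt Y=Y^{**}$ for a closed subspace $Y$.

Let $D\subset X$ be convex and let $T:D\to X$ be affine and Lipschitzian. Then $Tx-Ty=A(x-y)$ for a linear operator $A$ of norm $|T|$ on the closed span of $D-D$. By means of $A^{**}$, the mapping $T$ has a unique weak$^*$ continuous extension to $\wt D$. This extension, again denoted by $T$, is affine and has the same Lipschitz constant. A continuous seminorm $N$ on $X$ extends to the weak$^*$ lower semicontinuous seminorm
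$$
N(\zeta)=\sup\{\zeta(f): f\in X^*,\ |f(x)|\le N(x)\text{ for all }x\in X\}.
$$
We need a standard form of Goldstine's Theorem.

\begin{lem}\label{gold}
Let $D\subset X$ be convex and $\xi\in\wt D$. For $1\le i\le n$, let $R_i:D\to X$ be affine Lipschitzian mappings and $N_i$ continuous seminorms with $N_i(R_i\xi)<r_i$. Then $\xi$ lies in the weak$^*$ closure of $\{x\in D: N_i(R_ix)<r_i,\ 1\le i\le n\}$.
\end{lem}

\begin{proof}
We may intersect $D$ with any convex weak$^*$ neighborhood of $\xi$, so it suffices to show that this set is nonempty. If it is empty, separate $\{(R_ix)_i:x\in D\}$ from $\prod_i\{N_i<r_i\}$ in $X^n$. We get $f_i\in X^*$ with $\sum_if_i(R_ix)\ge1$ on $D$ and $\sum_ir_ia_i\le1$, where $a_i=\sup\{f_i(y):N_i(y)\le1\}$. Then $1\le\sum_i(R_i\xi)(f_i)\le\sum_ia_iN_i(R_i\xi)<1$, which is absurd.
\end{proof}

\begin{definition}[\cite{GKS}]
A Banach space $X$ is a \emph{u-summand} (in its bidual) if there is a linear projection $P$ of $X^{**}$ onto $X$ with $\|\Id-2P\|\le1$.
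\end{definition}

The involution $\Id-2P$ is then an isometry, so that
\begin{equation}\label{sym}
\|\zeta+v-2P\zeta\|=\|\zeta-v\|\qquad(\zeta\in X^{**},\ v\in X).
\end{equation}
Both $P$ and $\Id-P$ are contractions, and $\|\zeta-P\zeta\|=d(\zeta,X)$.

The L-embedded spaces, that is, those with $X^{**}=X\oplus_1\ker P$, are u-summands. They include the preduals of all von Neumann algebras \cite[Chapter IV]{HWW}. A Banach lattice is a \emph{KB-space} if its norm bounded increasing sequences converge. This is equivalent to not containing $c_0$, and also to being a projection band in the bidual \cite[Theorem 1.c.4]{LT}. Hence KB-spaces are u-summands, with $P$ the band projection.

By a Banach function space we mean a Banach lattice which is an order ideal in $L_0(\mu)$, where $\mu$ is $\sigma$-finite. It satisfies the \emph{Koml\'os condition} (see \cite{Kom,DJ}) if each bounded sequence has a subsequence all of whose subsequences are Ces\`aro convergent a.e.\ to a single element of $X$. The \emph{non-strict Opial condition} gives $\liminf_n\|x_n\|\le\liminf_n\|x_n-x\|$ whenever $x\in X$ and $x_n\to0$ a.e. The number $1+r_X(1)$ is the infimum of $\liminf_n\|x_n-x\|$ over all $\|x\|\ge1$ and all a.e.\ null sequences with $\liminf_n\|x_n\|\ge1$. It is at most $2$ if $X$ is infinite-dimensional.

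\begin{lem}\label{KB}
A Banach function space with the Koml\'os and non-strict Opial conditions is a KB-space.
\end{lem}

\begin{proof}
Let $0\le f\in X$, let $A_n$ decrease to a null set, and put $\delta=\lim_n\|f\chi_{A_n}\|$. For $n\ge m$ we have $|f\chi_{A_n}-\frac12f\chi_{A_m}|=\frac12f\chi_{A_m}$. The Opial condition gives $\delta\le\frac12\|f\chi_{A_m}\|$ for all $m$, so $\delta=0$.

Now let $(f_n)$ be nonnegative, increasing and bounded. The Ces\`aro means of every subsequence tend a.e.\ to $f=\sup_nf_n$, so $f\in X$. For $\epsilon>0$ the sets $A_n=\{f-f_n>\epsilon f\}$ decrease to a null set, and $\|f-f_n\|\le\epsilon\|f\|+\|f\chi_{A_n}\|$. Hence $f_n\to f$ in norm.
\end{proof}

\section{Main result}

We use the coefficient of \cite{DJ} together with a counterpart which makes sense in every Banach space.

\begin{definition}
Let $t^*(C)$ be the least $\lambda\ge0$ such that
$$
d(\xi,C)\le\lambda\, d(\xi,X)\qquad\text{for all }\xi\in\wt C.
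$$
If $X$ is a Banach function space, let $t(C)$ be the least $\lambda\ge 0$ such that
$$
\inf_{c\in C}\limsup_n\|c-x_n\|\le\lambda\limsup_n\|x-x_n\|
$$
for all bounded sequences $(x_n)\subset C$ converging a.e.\ to some $x\in X$. We put $\kappa(C)=\min\{t(C),t^*(C)\}$ if $X$ is a KB function space, and $\kappa(C)=t^*(C)$ otherwise.
\end{definition}

Lemma \ref{gold} gives $t^*(C)\le2$. If $C$ is weakly compact, then $t^*(C)=0$. In a u-summand we have $t^*(C)\le1$ when $P\wt C\subset C$, for instance when $C$ is a closed ball or the whole space. The coefficients enter our proofs only through the next lemma.

\begin{lem}\label{near}
Let $X$ be a u-summand, $D\subset C$ a convex set, $\xi\in\wt D$, and $\mathcal R$ a countable family of affine Lipschitzian mappings from $D$ into $X$. There exists $\eta\in\wt D$ such that
$$
d(\eta,C)\le\kappa(C)\,d(\xi,X)\qquad\text{and}\qquad PR\eta=PR\xi\quad(R\in\mathcal R).
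$$
\end{lem}

\begin{proof}
If $\kappa(C)=t^*(C)$, take $\eta=\xi$. Assume then that $X$ is a KB function space and $\kappa(C)=t(C)$. The norm is order continuous, so the elements of $X^*$ are integrals against functions. Hence we can fix $e\in X$ and $\varphi\in X^*$ which are strictly positive a.e.\ on the support of $X$ (see \cite[Section 1.b]{LT}). Let $R_1$ be the inclusion of $D$ in $X$, and let $R_2,R_3,\dots$ run through $\mathcal R$.

The element $z_j=R_j\xi-PR_j\xi$ is disjoint from $X$, so $(|z_j|\wedge e)(\varphi)=0$. By the Riesz--Kantorovich formula there are $\psi_{jm}\in X^*$ with $0\le\psi_{jm}\le\varphi$ and
$$
|z_j|(\psi_{jm})+(\varphi-\psi_{jm})(e)<2^{-m}.
$$
The seminorm $N_{jm}(y)=\psi_{jm}(|y|)$ extends to $X^{**}$ as $\zeta\mapsto|\zeta|(\psi_{jm})$, and
\begin{equation}\label{meas}
\varphi(|y|\wedge e)\le N_{jm}(y)+2^{-m}\qquad(y\in X).
\end{equation}
By Lemma \ref{gold} there are $x_n\in D$ with
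$$
\|x_n-P\xi\|<d(\xi,X)+\tfrac1n,\qquad N_{jm}(R_jx_n-PR_j\xi)<2^{-m}\quad(j,m\le n).
$$
Taking $j=1$ and $m=n$ in \eqref{meas}, we get $\sum_n\varphi(|x_n-P\xi|\wedge e)<\infty$. Therefore $x_n\to P\xi$ a.e. If $\eta$ is a weak$^*$ cluster point of $(x_n)$, then
$$
d(\eta,C)\le\inf_{c\in C}\limsup_n\|c-x_n\|\le t(C)\,d(\xi,X).
$$
Finally, $w=PR_j\eta-PR_j\xi$ satisfies $|w|\le|R_j\eta-PR_j\xi|$, because $P$ is a band projection. So $N_{jm}(w)\le2^{-m}$ for all $m$, and \eqref{meas} gives $w=0$.
\end{proof}

For an affine Lipschitzian mapping $T:C\to C$ we write
$$
A_n=\frac{T+\cdots+T^n}{n},\qquad \alpha(T)=\liminf_n|A_n|\le S(T).
$$
As in \cite{DJ}, we reach the fixed point by reducing an error geometrically. The new step is to pass to a midpoint, where \eqref{sym} gains a factor $2$.

\begin{theorem}\label{main}
Let $X$ be a u-summand, $C\subset X$ a closed convex bounded set and $T:C\to C$ an affine Lipschitzian mapping. If $\alpha(T)$ is finite and
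$$
\alpha(T)\,\kappa(C)<2,
$$
then $T$ has a fixed point.
\end{theorem}

\begin{proof}
Choose $L>\alpha(T)$ and $\lambda>\kappa(C)$ with $q=L\lambda/2<1$. The set $\mathbb M=\{n:|A_n|\le L\}$ is infinite. Let $F$ be the set of fixed points of $T$ in $\wt C$. For $\zeta\in\wt C$ we have $TA_n\zeta-A_n\zeta=(T^{n+1}\zeta-T\zeta)/n$, so the weak$^*$ cluster points of $(A_n\zeta)_{n\in\mathbb M}$ belong to $F$. In particular $F\ne\emptyset$.

Let $\xi\in F$ and $\sigma=d(\xi,X)$. If $\sigma=0$ we are done. Otherwise Lemma \ref{near} gives $\eta\in\wt C$ and $c\in C$ with $\|\eta-c\|\le\lambda\sigma$ and $PA_n\eta=PA_n\xi=P\xi$ for all $n$. For $n\in\mathbb M$, by \eqref{sym},
$$
\Big\|A_n\Big(\frac{\eta+c}2\Big)-P\xi\Big\|=\frac12\|A_n\eta+A_nc-2PA_n\eta\|=\frac12\|A_n\eta-A_nc\|\le q\sigma.
$$
Passing to a cluster point, we obtain $\xi'\in F$ with $\|\xi'-P\xi\|\le q\sigma$. Thus
$$
d(\xi',X)\le q\sigma,\qquad\|\xi'-\xi\|\le2\sigma.
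$$
Repeating this step produces a Cauchy sequence in $F$ whose distance to $X$ tends to $0$. Its limit is a fixed point in $\wt C\cap X=C$.
\end{proof}

Together with Lemma \ref{KB}, this removes the Opial modulus from \eqref{old}.

\begin{cor}\label{fun}
Let $X$ be a Banach function space with the Koml\'os and non-strict Opial conditions, and let $C\subset X$ be closed, convex and bounded. An affine Lipschitzian mapping $T:C\to C$ has a fixed point whenever $S(T)<2/t(C)$.
\end{cor}

\begin{example}
In $X=\ell_1\oplus_\infty\ell_1$, the vectors $x_n=(e_n,0)$ and $x=(0,e_1)$ show that $r_X(1)=0$. So Corollary \ref{fun} doubles the bound in \eqref{old}. Orlicz spaces with the $\Delta_2$-condition are KB-spaces under both the Luxemburg and the Orlicz norm. For them the bound is also $2/t(C)$, in place of the bounds depending on the Orlicz function given in \cite{DJ}.
\end{example}

\section{Common fixed points for semigroups}

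A semigroup $\mathcal S$ is \emph{left reversible} if $s\mathcal S\cap s'\mathcal S\ne\emptyset$ for all $s,s'\in\mathcal S$. In this section $C$ may be unbounded.

\begin{theorem}\label{semi}
Let $X$ be a u-summand and $C\subset X$ a closed convex set. Let $\mathcal S$ be a left reversible semigroup of affine self-mappings of $C$ which has a bounded orbit. If $L\ge1$ satisfies $|s|\le L$ for all $s\in\mathcal S$ and
$$
L\,\kappa(C)<2,
$$
then $\mathcal S$ has a common fixed point in $C$.
\end{theorem}

Some algebraic hypothesis is needed, as two distinct constant mappings show. We may assume that $\mathcal S$ contains the identity $1$. Note that all orbits are bounded. We fix $q$ with $L\kappa(C)/2<q<1$.

The proof of Theorem \ref{main} does not apply, because no invariant mean is available to produce fixed points in $\wt C$. We use stationary measures instead. Three lemmas are needed, of which the first two make the problem separable. The first uses a halving argument in the spirit of \cite{GKS}; see \cite{Rao} for related complementation results.

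\begin{lem}\label{sep}
Every separable subset of a u-summand $X$ lies in a separable subspace $Y$ which is the range of a contractive projection $\Pi$ on $X$. The space $Y$ is a u-summand with projection $P_Y=\Pi P|_{\wt Y}$, and $P_Y$ is Borel measurable from the weak$^*$ topology to the norm topology.
\end{lem}

\begin{proof}
By \cite{SY}, the given set lies in a separable closed subspace $Y$ which admits a linear Hahn--Banach extension operator $Y^*\to X^*$. Its adjoint restricts to a linear contraction $E:X\to\wt Y$ which fixes $Y$. So $W=PE$ is a contraction on $X$ which fixes $Y$. For $x\in X$ and $y\in Y$ we have $Ex+y\in\wt Y$, and \eqref{sym} gives
$$
2\,d(Wx,Y)=d(2Wx,\wt Y)\le\|Ex+y-2PEx\|=\|Ex-y\|\le\|x-y\|.
$$
Hence $\|W^mx-W^nx\|\le2d(W^nx,Y)\le2^{1-n}d(x,Y)$ for $m\ge n$, and $\Pi=\lim_nW^n$ is a contractive projection onto $Y$. On $\wt Y$ we have $\Id-2P_Y=\Pi^{**}(\Id-2P)$, so $Y$ is a u-summand.

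Let $\zeta\in\wt Y$, $y\in Y$ and $w=2(P_Y\zeta-y)$. By \eqref{sym} in $Y$,
$$
\sup_{v\in Y}\big|\,\|\zeta-v\|-\|\zeta+v-2y\|\,\big|=\sup_{v\in Y}\big|\,\|\zeta-v\|-\|\zeta-v-w\|\,\big|=\|w\|.
$$
For the last equality, take $v=0,w,2w,\dots$ and use that $\|\zeta-nw\|/n\to\|w\|$. The first supremum can be taken over a countable dense set, and the norm is weak$^*$ lower semicontinuous. So $\zeta\mapsto\|P_Y\zeta-y\|$ is Borel for every $y$. Since $Y$ is separable, $P_Y$ is Borel.
\end{proof}

\begin{lem}\label{red}
There exist a countable left reversible subsemigroup $H\ni1$ of $\mathcal S$, a nonempty closed convex $H$-invariant set $D\subset C$, and a subspace $Y\supset D$ as in Lemma \ref{sep}, such that:
\begin{enumerate}
\item[(i)] every point of $D$ fixed by $H$ is fixed by $\mathcal S$;
\item[(ii)] for every $\xi\in\wt D$ there is $\xi'\in\wt D$ with
$$
\|h\xi'-P_Yh\xi\|\le q\,d(\xi,Y)\qquad\text{for all }h\in H.
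$$
\end{enumerate}
\end{lem}

\begin{proof}
Starting from $H_0=\{1\}$ and a singleton $D_0\subset C$, choose increasing countable sets $H_n\subset\mathcal S$ and $D_n\subset C$ as follows. As in \cite{LZ}, $H_{n+1}$ contains $H_nH_n$ and, for all $s,s'\in H_n$, elements $a,a'$ with $sa=s'a'$. The set $D_{n+1}$ contains $H_nD_n$ and the rational convex combinations of $D_n$. We also require, for $x\in D_n$ and finite $F\subset D_n$, that
$$
\sup_{h\in H_{n+1}}\|hx-x\|=\sup_{s\in\mathcal S}\|sx-x\|,\qquad
\inf_{c\in D_{n+1}}\max_{y\in F}\|c-y\|=\inf_{c\in C}\max_{y\in F}\|c-y\|.
$$
Put $H=\bigcup_nH_n$ and $D=\overline{\bigcup_nD_n}$, and take $Y\supset D$ from Lemma \ref{sep}. By continuity, both equalities hold with $H$ and $D$ in place of $H_{n+1}$ and $D_{n+1}$, for all $x\in D$ and all finite $F\subset D$. The first one gives (i).

We prove (ii). If $\xi\in Y$, take $\xi'=\xi$. Otherwise $r=2q\,d(\xi,Y)/L$ exceeds $\kappa(C)d(\xi,X)$. By Lemma \ref{near} there are $\eta\in\wt D$ and $c\in C$ with $\|\eta-c\|<r$ and $Ph\eta=Ph\xi$ for all $h\in H$. Hence $P_Yh\eta=P_Yh\xi$. By Lemma \ref{gold}, $\eta$ lies in the weak$^*$ closure of $B=\{x\in D:\|x-c\|<r\}$. By the second equality above, each finite subset of $B$ lies in a ball of radius $r$ centered in $D$. Weak$^*$ compactness then gives $\gamma\in\wt D$ with $\|\gamma-x\|\le r$ for all $x\in B$.

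For $h\in H$ and $x\in B$, identity \eqref{sym} in $Y$ yields
$$
\|h\gamma+hx-2P_Yh\gamma\|=\|h\gamma-hx\|\le Lr.
$$
Let $x\to\eta$ weak$^*$ and put $\xi'=(\gamma+\eta)/2$. We obtain $\|h\xi'-P_Yh\gamma\|\le Lr/2$. Apply \eqref{sym} again, with $\zeta=h\xi'$ and $v=P_Yh\gamma$. Since $2P_Y\zeta-v=P_Yh\eta=P_Yh\xi$, we conclude that $\|h\xi'-P_Yh\xi\|\le Lr/2=q\,d(\xi,Y)$.
\end{proof}

We shall work with backward orbits of $H$. For cancellative $H$ they can be indexed by $H$ itself, as for the natural extension of an action (see \cite{BBD}). In general we build an index set by amalgamation.

A \emph{graph} will be a set of vertices with directed edges $k\xrightarrow{s}l$ labelled by elements $s\in H$. A \emph{homomorphism} is a map of vertices which sends edges to edges with the same label. A \emph{cone} is a finite graph equipped with:
\begin{itemize}
\item a \emph{root} $0$, from which every vertex can be reached by a directed path;
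\item an \emph{apex} $m$ and elements $u_k\in H$, one for each vertex, such that $u_m=1$, there is an edge $k\xrightarrow{u_k}m$ for every $k\ne m$, and $u_k=su_l$ for every edge $k\xrightarrow{s}l$.
\end{itemize}
Inclusions of cones are inclusions of graphs which preserve the root.

\begin{lem}\label{graph}
There is a graph $I$, the union of an increasing sequence of cones $I_n$, such that:
\begin{enumerate}
\item[(i)] every $s\in H$ labels some edge starting at $0$;
\item[(ii)] for every $i\in I$ there is a homomorphism $\phi_i:I\to I$ with $\phi_i(0)=i$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $A\subset B$ and $B'$ be cones, and let $\phi:A\to B'$ be a homomorphism. We claim that $\phi$ extends to a homomorphism of $B$ into some cone containing $B'$. Let $a$ be the apex of $A$. For $k\in A$ we have
$$
u^B_k=u^A_ku^B_a,\qquad u^{B'}_{\phi(k)}=u^A_ku^{B'}_{\phi(a)}.
$$
Choose $g,h\in H$ with $u^B_ag=u^{B'}_{\phi(a)}h$. Add to $B'$ a new vertex $\phi(k)$ for each $k\in B\setminus A$, and the images of all edges of $B$. Put $u_l=u^{B'}_lh$ for $l\in B'$, and $u_{\phi(k)}=u^B_kg$ for $k\in B\setminus A$. By the choice of $g$ and $h$, the last formula also holds for $k\in A$. So $u_k=su_l$ along every edge $k\xrightarrow{s}l$. Adding a new apex $m$, with $u_m=1$ and edges $k\xrightarrow{u_k}m$, proves the claim.

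Enumerate $H$ as $s_0,s_1,\dots$, and let $I_0=\{0\}$, with no edges. When a vertex $i$ appears, define $\phi_i$ on $I_0$ by $\phi_i(0)=i$. Obtain $I_{n+1}$ from $I_n$ by finitely many applications of the claim: extend $\phi_i$ to $I_n$ for every $i\in I_n$, and extend the inclusion of $I_0$ to the two-vertex cone $0\xrightarrow{s_n}m$. The union of the cones $I_n$ satisfies (i) and (ii).
\end{proof}

The martingale argument in Step 3 below has its roots in Ryll-Nardzewski's probabilistic method \cite{RN} and in Furstenberg's theory of stationary measures \cite{Fu}.

\begin{proof}[Proof of Theorem \ref{semi}]
Take $H$, $D$, $Y$ and $I$ from the preceding lemmas. Write $m_n$ and $u^n_k$ for the data of the cone $I_n$. It suffices to find a point of $D$ fixed by $H$.

\medskip
\emph{Step 1. Backward orbits.} For $M>0$, let $Z_M$ be the set of all families $z=(z_k)_{k\in I}$ in $\wt D$ such that $\|z_k\|\le M$ for all $k$, and $z_k=sz_l$ for every edge $k\xrightarrow{s}l$. It is convex and compact in the product of the weak$^*$ topologies. It is nonempty for large $M$: for $x\in D$, take a cluster point of the families $(u^n_kx)_{k\in I_n}$. The formula $(\Theta_iz)_k=z_{\phi_i(k)}$ defines continuous mappings $\Theta_i:Z_M\to Z_M$.

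Suppose that $z\in Z_M$ and $d(z_k,Y)\le\sigma$ for all $k$. Then there is $z'\in Z_{M+\sigma}$ with
\begin{equation}\label{step}
\|z'_k-P_Yz_k\|\le q\sigma\qquad\text{for all }k\in I.
\end{equation}
Indeed, let $\xi'_n$ be given by Lemma \ref{red}(ii) for $\xi=z_{m_n}$. Since $z_k=u^n_kz_{m_n}$ for $k\in I_n$, the family $(u^n_k\xi'_n)_{k\in I_n}$ satisfies \eqref{step} and the edge relations on $I_n$. Let $z'$ be a cluster point of these families.

Fix numbers $p_i>0$, $i\in I$, with sum $1$. For $\sigma>0$, we call a Radon probability measure $\nu$ on some $Z_M$ \emph{$\sigma$-admissible} if
$$
\nu=\sum_ip_i\,(\Theta_i)_*\nu\qquad\text{and}\qquad d(z_0,Y)\le\sigma\quad\nu\text{-a.e.}
$$
By the Markov--Kakutani Theorem, a nonempty $Z_M$ carries an $M$-admissible measure. If $\nu$ is $\sigma$-admissible, then $d(z_k,Y)\le\sigma$ a.e.\ for every $k$, because $z_k=(\Theta_kz)_0$ and $p_k(\Theta_k)_*\nu\le\nu$. Let $b(\nu)\in Z_M$ be the barycenter of $\nu$. Comparing $b_0(\nu)$ with the Bochner integral $\int P_Yz_0\,d\nu$, we see that
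\begin{equation}\label{bar}
d(b_0(\nu),Y)\le\sigma.
\end{equation}

\medskip
\emph{Step 2. If $\nu$ is $\sigma$-admissible, there is a $q\sigma$-admissible measure $\nu'$ with $\|b_0(\nu')-b_0(\nu)\|\le2\sigma$.}

Let $\Gamma$ be the set of pairs $(z,z')\in Z_M\times Z_{M+\sigma}$ satisfying \eqref{step}. It is Borel by Lemma \ref{sep}, and each $\Theta_i\times\Theta_i$ maps it into itself. By Lusin's Theorem there are disjoint compact sets $K_j\subset Z_M$, of total measure $1$, on each of which all the mappings $z\mapsto P_Yz_k$ are norm continuous and $d(z_k,Y)\le\sigma$ for all $k$. The set $\Gamma_j=\Gamma\cap(K_j\times Z_{M+\sigma})$ is compact, and by Step 1 it projects onto $K_j$. Therefore $\nu|_{K_j}$ is the image of a Radon measure on $\Gamma_j$.

Let $\mathcal Q$ be the convex set of Radon probability measures $\rho$ on $Z_M\times Z_{M+\sigma}$ with first marginal $\nu$ and $\rho(\Gamma)=1$. We have just shown that $\mathcal Q\ne\emptyset$. Given the first marginal, $\rho(\Gamma)=1$ is equivalent to $\rho(\Gamma_j)\ge\nu(K_j)$ for all $j$. Hence $\mathcal Q$ is weak$^*$ compact. The affine weak$^*$ continuous mapping $\rho\mapsto\sum_ip_i(\Theta_i\times\Theta_i)_*\rho$ preserves $\mathcal Q$, so it has a fixed point $\rho\in\mathcal Q$. On a set of full $\rho$-measure we have $d(z'_0,Y)\le q\sigma$ and $\|z'_0-z_0\|\le2\sigma$. Thus the second marginal $\nu'$ of $\rho$ has the required properties.

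\medskip
\emph{Step 3. If $\nu$ is $\sigma$-admissible and $b=b(\nu)$, then}
\begin{equation}\label{move}
\sum_ip_i\|b_i-b_0\|\le4L\sigma.
\end{equation}

Let $i_1,i_2,\dots$ be independent random vertices with law $(p_i)$. Put $k_0=0$ and $k_{n+1}=\phi_{i_{n+1}}(k_n)$. Let $G$ be a Borel function on $\wt D$, bounded on bounded sets, with values in a finite-dimensional space. Then $\overline G(k)=\int G(z_k)\,d\nu$ satisfies $\overline G(k)=\sum_ip_i\overline G(\phi_i(k))$, so $(\overline G(k_n))_n$ is a bounded martingale.

Approximating $P_Y$ by simple functions, choose a Borel mapping $f:\wt D\to Y$ with finite range such that $\int\|f(z_0)-z_0\|\,d\nu\le2\sigma$. The martingale $a_n=\overline f(k_n)$ is bounded and finite-dimensional, so $\mathbb E\|a_{n+1}-a_n\|\to0$. With $G(\zeta)=\|f(\zeta)-\zeta\|$ we get
$$
\mathbb E\|a_n-b_{k_n}\|\le\mathbb E\,\overline G(k_n)=\overline G(0)\le2\sigma.
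$$
Consequently $\limsup_n\mathbb E\|b_{k_{n+1}}-b_{k_n}\|\le4\sigma$.

Given $k\in I$, let $u\in H$ be the product of the labels along a path from $0$ to $k$. The image of this path under $\phi_i$ goes from $i$ to $\phi_i(k)$. Hence $b_0=ub_k$ and $b_i=ub_{\phi_i(k)}$, which gives $\|b_i-b_0\|\le L\|b_{\phi_i(k)}-b_k\|$. Averaging over $i$ and over $k=k_n$, we obtain
$$
\sum_ip_i\|b_i-b_0\|\le L\,\mathbb E\|b_{k_{n+1}}-b_{k_n}\|\qquad\text{for all }n,
$$
and \eqref{move} follows.

\medskip
\emph{Step 4. Conclusion.} By Steps 1 and 2 there are $\sigma>0$ and $q^n\sigma$-admissible measures $\nu_n$ such that $x_n=b_0(\nu_n)$ is a Cauchy sequence. By \eqref{bar} its limit $x$ belongs to $\wt D\cap Y=D$. Given $s\in H$, choose an edge $0\xrightarrow{s}i$. Then $x_n=sb_i(\nu_n)$, and \eqref{move} yields
$$
\|sx_n-x_n\|\le L\|b_0(\nu_n)-b_i(\nu_n)\|\le4L^2q^n\sigma/p_i.
$$
Therefore $sx=x$ for all $s\in H$.
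\end{proof}

Since $\kappa(X)\le1$, we may take $C=X$. The second assertion below follows from the first and the Mazur--Ulam Theorem.

\begin{cor}\label{group}
Let $X$ be a u-summand, for instance an L-embedded space or a Banach lattice not containing $c_0$. A group $\mathcal G$ of affine bijections of $X$ with a bounded orbit and $\sup_{g\in\mathcal G}|g|<2$ has a fixed point. In particular, if the Banach--Mazur distance from a space $V$ to $X$ is less than $2$, then every group of isometries of $V$ with a bounded orbit has a fixed point.
\end{cor}

\section{Some sharp examples}

In a reflexive space $\kappa(C)=0$ for all $C$. Our first example shows that in each of the remaining u-summands the constant $2$ is optimal in Theorems \ref{main} and \ref{semi}, with coefficient as close as we wish to any prescribed value in $[1,2]$. It is a two-sided version of the shift used in \cite{DJ} for $L_1([0,1])$.

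\begin{example}\label{shift}
Let $X$ be a nonreflexive u-summand, $1<t\le2$ and $0<\epsilon<1$. The space $X$ is weakly sequentially complete \cite{Ab}, so it contains $\ell_1$ by Rosenthal's Theorem. By James' distortion theorem \cite{Ja} there are $g_n\in X$, $n\in\mathbb Z$, with
$$
(1-\epsilon)\sum|a_n|\le\Big\|\sum a_ng_n\Big\|\le\sum|a_n|.
$$
In a KB function space we take the $g_n$ disjoint. This is possible because such a space contains $\ell_1$ as a sublattice \cite[Theorem 1.c.5]{LT} and James' construction uses blocks. Define $J:\ell_1(\mathbb Z)\to X$ by
$$
Js=(t-1)s_0g_0+\sum_{n\ne0}s_ng_n.
$$
Let $\Delta$ be the set of probability vectors, $C=J\Delta$, and $T:C\to C$ the mapping induced by the bilateral shift. It is an affine bijection without fixed points. If $\sum h_n=0$, then $|h_0|\le\|h\|_1/2$, so $(1-\epsilon)\frac t2\|h\|_1\le\|Jh\|\le\|h\|_1$. Hence
$$
\sup_{n\in\mathbb Z}|T^n|\le\frac2{t(1-\epsilon)}.
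$$

We next estimate the coefficients. Suppose that a net $(s^\beta)\subset\Delta$ converges coordinatewise to $s$, and that $\limsup_\beta\|Js^\beta-x\|\le r$ for some $x\in X$. Put $\delta=1-\sum s_n$. Then $\|s^\beta-s\|_1\to\delta$ and $\lim_\beta\lim_{\beta'}\|s^\beta-s^{\beta'}\|_1=2\delta$. The coordinate $0$ contributes nothing to this limit, so $2(1-\epsilon)\delta\le2r$. Thus $c=J(s+\delta e_0)\in C$ satisfies
$$
\limsup_\beta\|Js^\beta-c\|\le\delta+(t-1)\delta\le\frac{tr}{1-\epsilon}.
$$
If $\xi\in\wt C$ and $\|\xi-x\|<r$, Lemma \ref{gold} provides such a net with $Js^\beta\to\xi$ weak$^*$. Therefore $t^*(C)\le t/(1-\epsilon)$. In a KB function space, a.e.\ convergence of $(Js^n)$ implies coordinatewise convergence of $(s^n)$, so $t(C)\le t/(1-\epsilon)$ as well. Finally, Theorem \ref{main} forces $\kappa(C)\ge t(1-\epsilon)$.
\end{example}

\begin{example}
The inequality in Corollary \ref{group} must be strict. Deleting the coordinate $0$ identifies the hyperplane $\{s\in\ell_1(\mathbb Z):\sum s_n=1\}$ with the whole space $\ell_1(\mathbb Z\setminus\{0\})$. The bilateral shift becomes an affine bijection $T$ with bounded orbits and no fixed point, and $|T^n|\le2$ for all $n\in\mathbb Z$.
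\end{example}

Although the Opial modulus has disappeared from Corollary \ref{fun}, the Opial condition cannot be deleted.

\begin{example}
The space $\ell_\infty$ satisfies the Koml\'os condition. Let $K=\mathbb N\cup\{\infty\}$ be the one-point compactification, and let $(f_j)$ be dense in the unit ball of $C(K)$. The mapping $\nu\mapsto(\int f_j\,d\nu)_j$ embeds the measures on $K$ isometrically in $\ell_\infty$. It sends the probability measures onto a pointwise compact convex set $C$, so $t(C)\le1$. The injection $\infty\mapsto1\mapsto2\mapsto\cdots$ induces an affine isometry of $C$ without fixed points.
\end{example}

Finally, the averaging in $S(T)$ and $\alpha(T)$ is essential, even in $L_1([0,1])$. We construct a set $C$ with $t(C)\le1$ and a fixed point free affine mapping with $\liminf_n|T^n|\le1$.

\begin{example}
Let $\lambda$ be the probability measure on $\mathbb T=\mathbb R/\mathbb Z$ with density $3/2$ on $[0,1/2)$ and $1/2$ on $[1/2,1)$. Translating $\lambda$ by $a\in[0,1/2]$ changes it by $2a$ in variation norm. Let $m$ be the product measure $\lambda^{\mathbb N}$, and let $\vartheta$ be the translation of $\mathbb T^{\mathbb N}$ by $(2^{-j^2})_{j\ge1}$. The measure $\vartheta_*m$ is a norm limit of translates of $m$ by finitely supported sequences, so $\vartheta_*m\ll m$. Hence $Vf=d\vartheta_*(fm)/dm$ defines a contraction of $L_1(m)$ which preserves the set $\Delta$ of probability densities. For $n_k=2^{k^2}$ we have
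$$
\|V^{n_k}1-1\|\le2\sum_{j>k}2^{k^2-j^2}\longrightarrow0.
$$

The operator $V$ has no fixed point in $\Delta$. Indeed, let $B_j=\{\omega:\omega_j\in[0,1/2)\}$. Some power of $\vartheta$ translates the $j$-th coordinate by $1/2$, so a fixed density $f$ would satisfy $\int_{B_j}f\,dm=1/2$ for all $j$. But the sets $B_j$ are independent and have measure $3/4$, so $\int_{B_j}f\,dm\to3/4$.

Define $J:L_1(m)\to L_1(m\otimes m)\cong L_1([0,1])$ by $Jf=f\otimes1-1\otimes f$. If $\int h\,dm=0$, integration in the second variable gives $\|h\|\le\|Jh\|$. So $C=J\Delta$ is closed, convex and bounded, and $T(Jf)=JVf$ defines a fixed point free affine Lipschitzian mapping on $C$. For such $h$, and $w_n=1-V^n1$,
$$
JV^nh=(V^n\otimes V^n)Jh+V^nh\otimes w_n-w_n\otimes V^nh.
$$
Hence $|T^n|\le1+2\|w_n\|$, and $\liminf_n|T^n|\le1$.

It remains to bound $t(C)$. Suppose that $f_n\in\Delta$ and $Jf_n\to F$ a.e. By Koml\'os' Theorem \cite{Kom} and Fatou's Lemma, the Ces\`aro means of some subsequence of $(f_n)$ converge a.e.\ to a function $f\ge0$ with $\int f\,dm\le1$. Then $F=Jf=J(f+1-\int f\,dm)\in C$. Therefore $t(C)\le1$.
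\end{example}

\end{document}
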